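# Universal Guards on a Cubic Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal guard set for a planar point set $S$ is a subset of $S$ that guards every simple polygon with vertex set $S$. Fekete, Li, Mitchell and Scheffer proved that some sets of $n$ points require $(1-10/\sqrt n)\,n$ universal guards. We give a short, self-contained proof in which a single cubic curve replaces their system of nested circles. The same proof shows that $n-12$ guards may be required, which is optimal up to the additive constant.

## 1 Introduction

The Art Gallery Problem asks how few guards can see all of a polygon. By the theorem of Chvátal [2], for which Fisk [4] found the well-known coloring proof, every simple polygon with $n$ vertices can be guarded from $\lfloor n/3\rfloor$ of them.

Suppose now that the vertices are known but the edges are not. The guards must then be chosen from the given points so that they succeed however the points are joined into a simple polygon. Let $\boldsymbol u(n)$ be the number of such *universal* guards needed for $n$ points in the worst case. The main theorem of Fekete, Li, Mitchell and Scheffer [3] is that almost all points may have to be guarded:

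$$\boldsymbol u(n)\ \ge\ \Bigl(1-\frac{10}{\sqrt n}\Bigr)n. \tag{1}$$

This paper gives a simpler proof of (1).

### Related Work

The only earlier proof of (1) that we know is the one in [3]. It places points on $\Theta(\sqrt n)$ concentric circles whose radii are chosen one after another. Any five unguarded points on an inner circle contain three that form a *chamber* with a point of the next circle. A chamber is a pocket whose far corner is hidden from all other vertices. According to a parity condition, one of two polygons is then routed through all the circles. Finally, the number of circles is balanced against their size.

We take from [3] the idea of a chamber and the plan of first finding a chamber and then completing it to a polygon. Groups of points that constrain one another cyclically also appear there, in a separate construction for guards that must avoid the convex hull.

Our point set uses the classical fact that collinearity on a cubic curve is an additive condition. Sylvester, and later Burr, Grünbaum and Sloane [1], applied this to the orchard problem. Green and Tao [6, Section 2] give an account that covers the acnodal cubic used here. The device of offsetting equally spaced parameters so that the additive condition never holds exactly appears, for lines instead of points, in work of Füredi and Palásti [5]. Our Lemma 1 is a special case of a known fact on spanning paths; see Kindermann et al. [7, Lemma 5]. Everything we need from these sources is proved below.

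### Our Results

We show that $\boldsymbol u(n)\ge n-12$ for every $n\ge3$, using points in general position. This implies (1) and determines $\boldsymbol u(n)$ up to an additive constant.

| | Fekete et al. [3] | This paper |
|---|---|---|
| point set | $\Theta(\sqrt n)$ nested circles | one curve and six more points |
| lower bound for $\boldsymbol u(n)$ | $n-10\sqrt n$ | $n-12$ |

The simplification comes from the fact that a chord of a cubic, when extended, meets the curve again. Hence the fourth point of a chamber can be taken from the same curve as the other three. No layers, radii, parity cases or balancing are needed, and one polygon construction serves for all chambers. We do not treat the results of [3] for a prescribed number of shells, for $k$ given polygons, or for grids.

## 2 Preliminaries

For a finite set $S\subset\mathbb R^2$, we write $\mathcal P(S)$ for the family of simple polygons with vertex set $S$, regarded as closed regions. Two points of a polygon *see* each other if the segment between them is contained in it. A set $G\subseteq S$ is a *guard set for $S$* if every point of every $P\in\mathcal P(S)$ is seen in $P$ by a member of $G$. Thus $\boldsymbol u(n)$ is the maximum, over all sets $S$ of $n$ points, of the size of a smallest guard set for $S$.

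A set is in *general position* if no three of its points are collinear. Three points with increasing $x$-coordinates form a *cap* if the middle one lies above the line through the other two, and a *cup* if it lies below. The words "above" and "below" are always meant strictly.

**Lemma 1.** *Let $X$ be a finite set in general position, let $u$ be a vertex of $\operatorname{conv}X$, and let $v\in X\setminus\{u\}$. There is a simple polygonal path from $u$ to $v$ with vertex set $X$.*

*Proof.* This is clear if $|X|=2$. Otherwise, the two tangents from $u$ touch $K=\operatorname{conv}(X\setminus\{u\})$ at two distinct vertices. One of them, $u'$, differs from $v$. The segment $uu'$ meets $K$ only in $u'$, and by induction we can continue from $u'$ to $v$ within $K$. ∎

## 3 Bounds for the Universal Guard Number

### 3.1 The Lower Bound

We place $n-6$ points on a curve that consists of three convex arcs, and surround them by a frame of six points. Any three points on a common arc belong to a chamber (Lemma 4), and this chamber can be completed to a polygon (Lemma 5). It follows that each arc has at most two unguarded points.

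**The Construction of $S$.** Let $n\ge13$, $N=n-6$ and $r=(N-1)/2$. The index set $J=\{-r,-r+1,\dots,r\}$ consists of $N$ integers or $N$ half-integers. For $j\in J$, put

$$\theta_j=\frac{\pi j}{N}\in\Bigl(-\frac\pi2,\frac\pi2\Bigr),\qquad p_j=(x_j,y_j)=(\tan\theta_j,\ \cos^2\theta_j).$$

The points of $C=\{p_j: j\in J\}$ lie, from left to right, on the cubic $y=1/(1+x^2)$, the witch of Agnesi.

**Lemma 2.** *For $i<j<k$ in $J$, the points $p_i,p_j,p_k$ form a cap if $|i+j+k|\le r$, and a cup otherwise. Every line through two points of $C$ has slope in $(-1,1)$.*

*Proof.* The line $p_ip_j$ has slope

$$\sigma_{ij}=-(x_i+x_j)y_iy_j=-\sin(\theta_i+\theta_j)\cos\theta_i\cos\theta_j\in(-1,1).$$

Expanding and using the addition formula for the cosine gives

$$
\begin{aligned}
\sigma_{ij}-\sigma_{jk}&=(x_k-x_i)\,y_iy_jy_k\,(1-x_ix_j-x_jx_k-x_kx_i)\\
&=(x_k-x_i)\cos\theta_i\cos\theta_j\cos\theta_k\,\cos\frac{\pi(i+j+k)}{N}.
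\end{aligned}
$$

We have a cap if this is positive and a cup if it is negative. All factors but the last are positive. The number $|i+j+k|$ differs from $r$ by an integer and is less than $3N/2$. Since $N/2=r+\frac12$, the last factor is positive if $|i+j+k|\le r$ and negative otherwise. ∎

The *frame* $F$ consists of the two points $(0,\pm1)$ and the four *corners* $(\pm2,\pm2)$, which we call NW, NE, SW and SE. We shrink $C$ uniformly and translate it into a small disk around the origin, keeping the names of its points. Slopes do not change, so Lemma 2 remains valid. If the disk is small enough, the following hold.

- **(F1)** $C$ lies in the open unit disk.
- **(F2)** Every line through two points of $C$ passes below the three upper points of $F$ and above the three lower ones.
- **(F3)** Every line through a point of $C$ and one of $(0,\pm1)$ has NW and SW on its left, and NE and SE on its right.

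Indeed, the lines in (F2) pass near the origin with fixed slopes in $(-1,1)$, and the lines in (F3) are close to the $y$-axis.

Each of $C$ and $F$ is in general position. We choose the translation vector outside finitely many lines, so that the $n$-point set $S=C\cup F$ is in general position as well.

Finally, we split $C$ into a *left*, a *middle* and a *right arc*, given by $j<-r/3$, by $|j|\le r/3$ and by $j>r/3$. By Lemma 2, all triples in the middle arc are caps, and all triples within either of the other arcs are cups.

**The Analysis of $S$.** We use the following form of the chambers of [3].

**Definition 3.** Let $d,a,b,c\in C$ appear in this order from left to right or from right to left. They form a *chamber* if

1. $a$ lies in the interior of the triangle $dbc$, so that the ray from $b$ through $a$ meets the segment $dc$ in a point $z$, and
2. the closed triangle $\Delta=zbc$ contains no point of $S$ other than $a,b,c$.

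The path $d,c,b,a$ encloses $\Delta$ except for the gap between $a$ and $z$, and one cannot look through this gap from $b$.

**Lemma 4.** *Any three points of one arc are the points $a,b,c$ of a chamber.*

*Proof.* Let the points be $a=p_i$, $b=p_j$ and $c=p_k$, where $i<j<k$. Lemma 2 and (F2) are invariant under reflecting in the $y$-axis and negating the indices. We may therefore assume one of the following.

- The arc is the middle one and $i+k\le0$. In this case put $s=-r$.
- The arc is the right one. In this case put $s=r+1$.

In both cases, Lemma 2 gives:

> $(*)$ A triple with index sum $s$ has the same shape, cap or cup, as the triples of the arc. A triple with index sum in $\{s-2r,\dots,s-1\}$ has the opposite shape.

Put $h=s-i-k$, which differs from $r$ by an integer. We have $h\ge-r$, because $i+k\le0$ in the first case and $i+k\le2r$ in the second. We have $h<i$, because $2i+k\ge3i+2>s$. Thus $d=p_h$ is a point of $C$ to the left of $a$.

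We word the rest of the argument for the middle arc. For the right arc, interchange "above" and "below" throughout.

The triples $d,a,c$ and $d,a,b$ have index sums $s$ and $s-(k-j)$. By $(*)$, the point $a$ lies above the segment $dc$ and below the segment $db$. This proves condition 1.

The triangle $\Delta$ lies on or above the line $dc$, and on or below the lines $ab$ and $bc$. By (F2), it contains no point of $F$. A point $p_l\in\Delta$ other than $a,b,c$ would satisfy $h<l<k$, and each possibility is excluded:

- If $h<l<i$, then $d,p_l,c$ have index sum $s-(i-l)$, so $p_l$ lies below $dc$ by $(*)$.
- If $i<l<j$, then $p_l$ belongs to the arc, so it lies above $ab$.
- If $j<l<k$, then $p_l$ belongs to the arc, so it lies above $bc$.

This proves condition 2. ∎

**Lemma 5.** *For every chamber $d,a,b,c$ there is a polygon $P\in\mathcal P(S)$ in which no point of $S\setminus\{a,b,c\}$ sees $b$.*

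*Proof.* Let $\ell$ be the line $dc$. We use only general position and (F1)–(F3), which are invariant under reflection in either axis. So we may assume that $d,a,b,c$ run from left to right and that $b$ lies above $\ell$.

*Three convex regions.* By (F2), the point $t=(0,1)$ lies above the lines $ab$ and $bc$, that is, inside the angle opposite to the angle of $\Delta$ at $b$. Hence the rays from $b$ through $a$, $t$ and $c$ cut the plane into three closed wedges $W_{at}$, $W_{tc}$ and $W_{ca}$, each with angle less than $\pi$.

The part of $W_{ca}$ on or above $\ell$ is $\Delta$. By condition 2, every point of $S$ above $\ell$ therefore lies in $W_{at}$ or $W_{tc}$. So $S\setminus\{b,c,\mathrm{NW}\}$ is the union of the following three subsets, which overlap only in $t$:

- $X$, its points on or below $\ell$, which include SW and $d$;
- $Y$, its points above $\ell$ in $W_{at}$, which include $a$ and $t$;
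- $Z$, its points above $\ell$ in $W_{tc}$, which include $t$ and NE.

Here (F2) places the frame points on the stated sides of $\ell$. The corner NE belongs to $W_{tc}$ because it lies above the line $bc$ by (F2) and to the right of the line $bt$ by (F3).

*The polygon.* The supporting line $\ell$ shows that $d$ is a vertex of $\operatorname{conv}X$. The supporting line $bt$ shows that $t$ is a vertex of both $\operatorname{conv}Y$ and $\operatorname{conv}Z$. Lemma 1 thus provides the three spanning paths in the closed chain

$$\mathrm{NW}\to\mathrm{SW}\overset{X}{\rightsquigarrow}d\to c\to b\to a\overset{Y}{\rightsquigarrow}t\overset{Z}{\rightsquigarrow}\mathrm{NE}\to\mathrm{NW},$$

which visits every point of $S$ exactly once.

By convexity and general position, the path through $X$ lies below $\ell$, except for $d$. The paths through $Y$ and $Z$ lie above $\ell$, and except for $a$ and $t$ they lie in the interiors of their wedges. The edge $dc$ lies on $\ell$, and the edges $cb$ and $ba$ lie on wedge boundaries. The two edges at NW are sides of the square $\operatorname{conv}S$, and they meet $\operatorname{conv}(S\setminus\{\mathrm{NW}\})$ only in SW and NE. Hence the chain is simple and bounds a polygon $P\in\mathcal P(S)$.

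*The hidden corner.* Shift $\ell$ upward so slightly that it reaches no further point of $S$. The shifted line crosses exactly two edges of $P$: first the left side of the square, and then $cb$. Between these crossings it runs inside $P$. So the interior of $P$ adjoins $cb$ from the left, as does $\Delta$, and the interior angle of $P$ at $b$ is the angle of $W_{ca}$.

Suppose that $p\in S\setminus\{a,b,c\}$ sees $b$. Then $p$ lies in $W_{ca}$, and by general position in its interior. Since $p\notin\Delta$, it lies below $\ell$. The segment $bp$ therefore crosses the edge $dc$ between $z$ and $c$ and leaves $P$, a contradiction. ∎

**Corollary 6.** *A guard set for $S$ omits at most two points of each arc.*

*Proof.* Three omitted points of one arc would be the points $a,b,c$ of a chamber, by Lemma 4. In the polygon of Lemma 5, no guard would see $b$. ∎

**Theorem 7.** *For every $n\ge3$,*

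$$\boldsymbol u(n)\ \ge\ n-12\ >\ \Bigl(1-\frac{10}{\sqrt n}\Bigr)n.$$

*Proof.* The first inequality is trivial for $n\le12$. For $n\ge13$, a guard set for $S$ omits at most the six frame points and two points from each of the three arcs. The second inequality holds because $10\sqrt n>12$. ∎

### 3.2 The Upper Bound

The bound $\boldsymbol u(n)\le n-\Omega(1)$ recorded in [3] now matches the lower bound. We include the standard argument.

**Corollary 8.** *For every $n\ge3$, we have $n-12\le\boldsymbol u(n)\le n-2$.*

*Proof.* Guard all but two of the given points. In a triangulation of any simple polygon on these points, each triangle has a guarded corner, and that guard sees the whole triangle. ∎

## 4 Conclusion

On a single cubic curve, all but a constant number of points must be universal guards. This holds all the more if guards are forbidden on the convex hull. Hence the same point set also gives the lower bound $n-O(1)$ for interior guards, for which [3] uses a separate construction with a better constant.

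We have not tried to optimize the constant $12$. Half of it comes from the frame, which serves only to keep the polygon construction uniform. What is the exact value of $n-\boldsymbol u(n)$, and is it the same for all large $n$?
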